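\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\A}{{\rm Area}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\m}{{\mathfrak m}}

\begin{document}

\title{On Bartnik's mass in $2+1$ dimensions, bicycle monodromy, static extensions and rotating curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $2+1$ gravity with a negative cosmological constant, the Bartnik mass of a closed curve is the infimum of the total masses of its outer-minimizing extensions that satisfy the dominant energy condition. We prove Bartnik's static extension conjecture in this setting. If the curve has positive curvature $\kappa$ and bounds a time-symmetric disc satisfying the energy condition, then the infimum is attained on a static vacuum extension, and it is given by an explicit function of the monodromy of the bicycle equation $\alpha'+\sin\alpha=\kappa$. No symmetry or smallness is assumed, and the competing extensions need not be time-symmetric. For rotating curves we obtain sharp lower bounds, and we show that Bartnik's stationary extension conjecture is false.
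\end{abstract}

\section{Introduction} \label{intro}

Bartnik's quasi-local mass is easy to define and hard to compute. One fixes the boundary of a body, considers all reasonable ways of continuing space beyond it, and takes the infimum of their total masses \cite{B1,B2}. Three questions arise at once:
\begin{enumerate}
\item Can the mass be read off from the geometry of the boundary?

\item If the boundary is at rest, is the infimum attained on a static vacuum extension?

\item If it rotates, is the infimum attained on a stationary vacuum extension?
\end{enumerate}
The affirmative answers to the last two are Bartnik's static and stationary extension conjectures. We settle both for two-dimensional space and a negative cosmological constant. The first is true and the second is false.

Space will be an oriented surface $\Sigma$ with a metric $g$, of Gauss curvature $K$, and a symmetric tensor $k$, the second fundamental form of $\Sigma$ in space-time. With the cosmological constant equal to $-1$, the densities of energy and momentum are
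$$
\mu=K+\det k+1,\qquad j={\rm div}\,k-d\,{\rm tr}\,k .
$$
The dominant energy condition is $\mu\geq|j|$. Vacuum means $\mu=0$ and $j=0$, and time-symmetric means $k=0$. The total mass $M$ is normalized so that it equals $-1$ for the hyperbolic plane and is positive for the black holes of \cite{BTZ}. Extensions are annuli, and the condition that stops them from hiding the body behind a neck is that of Bray \cite{Br}: the boundary is outer-minimizing.

In higher dimensions a minimizer, if there is one, is static in the time-symmetric problem \cite{Co}, and has a Killing field in the general one \cite{HL}. Existence can fail \cite{MS,AJ}, and Huang and Lee \cite{HL} found counterexamples to the stationary conjecture in space dimensions nine and higher. In two space dimensions, the total mass and its positivity were studied by Chru\'sciel, Cong, Qu\'eau and Wutte \cite{CW,CCQW}. He, Wu and Xie \cite{HWX} recently estimated the Bartnik mass from above by constructing particular extensions. We know of no earlier result that gives its value for a general curve.

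Here is the answer to the first question. Given a curve of length $L$ and curvature $\kappa(s)>0$, consider the equation
\begin{equation} \label{bike}
\alpha'+\sin\alpha=\kappa(s).
\end{equation}
It governs the angle between a bicycle of unit length and the track of its front wheel, and its period map is a M\"obius transformation \cite{Fo,LT}. If there is a periodic solution, the Bartnik mass is
$$
\left(\frac1{2\pi}\int_0^L\cos\alpha\ ds\right)^2 .
$$
If there is none, the mass is $-w^2$, where $w$ is the average number of turns that $\alpha$ makes per period.

In Section \ref{prel} we attach to $(g,k)$ two equations of this kind. They come from the two $SL(2,\R)$ connections of $2+1$ gravity \cite{AT,Wi}. The energy condition makes their holonomies monotone functions of the enclosed region, as Menotti and Seminara \cite{MeS} observed for zero cosmological constant. In Section \ref{mass} we compare the monodromy of the boundary with Hill's equation at infinity. This gives the lower bound when the mass is negative.

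When the mass is positive, monotonicity of the holonomy is not enough: enclosing more matter may decrease the multiplier of a periodic solution or increase it. Section \ref{mult} overcomes this by a minimization over closed curves, and it is the main part of the paper. Section \ref{static} completes the proof of the static conjecture (Theorem \ref{main}), including uniqueness of the minimizer among time-symmetric extensions. Section \ref{rot} concerns rotating curves. It contains the counterexample (Theorem \ref{counter}); we do not determine the mass of a general rotating curve.

\section{Preliminaries: two plane fields on the circle bundle} \label{prel}

Curves are oriented. We denote by $T$ the unit tangent vector, by $\nu$ the unit normal pointing to the right, and by $i$ the rotation through $\pi/2$, so that $T=i\nu$. Put
$$
\kappa=\langle\nabla_T\nu,T\rangle,\qquad \chi=k(T,T),\qquad \tau=k(T,\nu).
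$$
{\it Bartnik data} consist of a circle of length $L$ and three smooth functions $\kappa,\chi,\tau$ on it, with $\kappa>|\chi|$. Data are identified if they differ by a boost of the normal frame,
\begin{equation} \label{boost}
\kappa\pm\chi\mapsto e^{\pm b}(\kappa\pm\chi),\qquad \tau\mapsto\tau+b' ,
\end{equation}
where $b$ is a function on the circle. Time-symmetric data have $\chi=\tau=0$.

An {\it extension} is a smooth pair $(g,k)$ on $\Sigma=S^1\times[0,\infty)$ that satisfies the dominant energy condition, induces the given data on the boundary $\gamma_0$, and has the following standard asymptotics (cf.\ \cite{CW,CCQW}). There are coordinates $r\geq R$, $\varphi\in\R/2\pi\Z$ on the end such that, in the coframe $dr/r,\ r\,d\varphi$,
$$
g_{ab}=\delta_{ab}+r^{-2}\hat g_{ab}(\varphi)+o(r^{-2}),\qquad k_{ab}=r^{-2}\hat k_{ab}(\varphi)+o(r^{-2}).
$$
The remainder in $g$ is required to stay $o(r^{-2})$ after one differentiation along the dual frame. Simple closed curves that go around $\Sigma$ are called essential, and they are oriented so that $\nu$ points to the end.

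Let $m=\hat g_{11}+2\hat g_{22}$ and $a=2\hat k_{12}$. The averages of $m$ and $a$ over $\varphi$ are the mass $M$ and the angular momentum $J$. They depend on the coordinates, which we regard as part of the extension. On the coordinate circles $\Gamma_r$ one has $ds=r(1+o(1))\,d\varphi$ and
\begin{equation} \label{circles}
\kappa=1-\frac{m}{2r^2}+o(r^{-2}),\qquad \tau=\frac{a}{2r^2}+o(r^{-2}),\qquad \chi=O(r^{-2}).
\end{equation}
An extension is {\it admissible} if no essential curve is shorter than $\gamma_0$. The {\it Bartnik mass} is the infimum of $M$ over the admissible extensions.

Choose a positive orthonormal frame $E_1,E_2$, and define the form $\varpi$ by $\nabla E_1=\varpi E_2$; then $d\varpi=-K\,\vol$. On an annulus we always take a frame in which essential curves have turning number zero. Let $u=u_\theta=\cos\theta\,E_1+\sin\theta\,E_2$. For a constant $h\geq1$, consider the following forms on $\Sigma\times\R$:
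$$
\beta_\pm=d\theta+\varpi+h\,u^\flat\pm k(iu,\cdot),\qquad \eta_\pm=h\,(iu)^\flat\mp k(u,\cdot).
$$
The physical value is $h=1$. Larger values, which correspond to a bicycle of length $1/h$, will be needed in Section \ref{mult}.

\begin{lemma} \label{curv}
One has $d\beta_\pm=-F_\pm\,\vol+\beta_\pm\wedge\eta_\pm$, where $F_\pm=\mu+h^2-1\pm j(u)$.
\end{lemma}

\paragraph{\bf Proof.} Since $\nabla u=(d\theta+\varpi)\,iu$, we have
$$
du^\flat=(d\theta+\varpi)\wedge(iu)^\flat,\qquad d\big(k(iu,\cdot)\big)=-(d\theta+\varpi)\wedge k(u,\cdot)-j(u)\,\vol .
$$
Hence $d\beta_\pm=-(K\pm j(u))\,\vol+(d\theta+\varpi)\wedge\eta_\pm$. Evaluating on the pair $u,iu$, one finds that $(hu^\flat\pm k(iu,\cdot))\wedge\eta_\pm=(h^2+\det k)\,\vol$, and the formula follows.
\proofend

The energy condition thus says that $F_\pm\geq h^2-1$, and the kernels of $\beta_\pm$ are confoliations in the sense of \cite{ET}.

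Along a path $c$ in $\Sigma$, the condition $\beta_\pm=0$ is a differential equation for $\theta$. Its solutions will simply be called solutions along $c$. They define an increasing map $P_c^\pm:\R\to\R$ that commutes with the shift by $2\pi$. The equation is a trigonometric polynomial of degree one in $\theta$, so $P^\pm_c$ covers a M\"obius transformation of the circle, as in Foote's theorem \cite{Fo}. We omit the sign when it plays no role.

\begin{lemma} \label{mono}
If a path moves to its right with fixed end points, then $P_c$ does not decrease. In particular, let an essential $C^1$ curve $\delta_1$ lie inside another one, $\delta_2$, with touching allowed. Let $c$ be a common point of the two, or a simple arc that runs between them from $\delta_1$ to $\delta_2$. Then
\begin{equation} \label{order}
P_{\delta_2}\circ P_c\geq P_c\circ P_{\delta_1}.
\end{equation}
Equality holds if $F=0$ between the curves.
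\end{lemma}

\paragraph{\bf Proof.} Let $c(s,t)$ be the family of paths, and let $\theta(s,t)$ be the solutions with a fixed initial value. By Lemma \ref{curv}, the function $f=\beta(\partial_t)$ satisfies
$$
\partial_sf=F\,\vol(\partial_t,\partial_s)-\eta(\partial_s)f .
$$
Here $\vol(\partial_t,\partial_s)\geq0$. At the initial point $f=0$, and at the terminal point $f=\partial_tP_c(\theta)$. This proves the first claim. If the two curves are smooth and disjoint, cut the annulus between them along $c$ and sweep the resulting rectangle by paths joining two opposite corners. The general case of (\ref{order}) follows by $C^1$ approximation.
\proofend

Let $N$ be the angle of the normal $\nu$ along a curve, and write $\theta=N-\alpha$. In terms of $\alpha$ and the arc length, the equation $\beta_\pm=0$ reads
\begin{equation} \label{alpha}
\alpha'=\kappa\pm\chi\cos\alpha-(h\mp\tau)\sin\alpha .
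\end{equation}
For $h=1$ and $k=0$ this is (\ref{bike}). Linearizing, we see that the derivative of the monodromy at a periodic solution, its multiplier, equals $e^{-\ell_\pm}$, where
\begin{equation} \label{ell}
\ell_\pm=\oint\eta_\pm .
\end{equation}
In the case of (\ref{bike}), $\ell=\oint\cos\alpha\ ds$. This is the formula of Levi and Tabachnikov \cite{LT}, in which $\ell$ is the signed length of the rear track.

\section{Monodromy and mass} \label{mass}

In this section $h=1$. For given Bartnik data, let $w_\pm$ be the rotation numbers of the equations (\ref{alpha}), that is, the limits of $L\alpha(s)/(2\pi s)$ as $s\to\infty$. A boost (\ref{boost}) multiplies $\tan(\alpha/2)$ by $e^{\pm b}$. It therefore preserves the rotation numbers, the multipliers and the interval $0<\alpha<\pi$.

Since $\kappa>|\chi|$, one has $\alpha'>0$ whenever $\alpha\in\pi\Z$. Hence $w_\pm\geq0$, and periodic solutions avoid $\pi\Z$. Call an equation {\it regular} if its rotation number is less than one, or if its monodromy is the full turn $\alpha\mapsto\alpha+2\pi$.

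\begin{lemma} \label{regular}
Consider time-symmetric data. If they bound a disc with $K\geq-1$, then (\ref{bike}) is regular. Every periodic solution of (\ref{bike}) takes values in $(0,\pi)$, modulo $2\pi$.
\end{lemma}

\paragraph{\bf Proof.} In a frame defined on the disc, $N$ increases by $2\pi$ along the boundary. By Lemma \ref{mono} and its proof, $\theta$ returns to its initial value if $K\equiv-1$, and to a strictly greater value otherwise. So either the monodromy is the full turn, or $\alpha(L)<\alpha(0)+2\pi$ for all solutions and $w<1$. For a periodic solution, $\sin\alpha$ does not vanish and has the positive integral $\oint\kappa\,ds$.
\proofend

For regular time-symmetric data we define
\begin{equation} \label{def}
\m=(\ell/2\pi)^2\quad{\rm if}\ \ w=0,\qquad\qquad \m=-w^2\quad{\rm if}\ \ w>0 .
\end{equation}
If there are two periodic solutions, their multipliers are reciprocal, so it does not matter which one is used. For constant $\kappa$ one gets $\m=L^2(1-\kappa^2)/4\pi^2$.

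Next we look at infinity. The substitution $t=\tan(\pi/4-\alpha/2)$ turns (\ref{alpha}) into
\begin{equation} \label{ric}
2t'=(h\mp\tau-\kappa)\mp2\chi t-(h\mp\tau+\kappa)t^2 .
\end{equation}
On $\Gamma_r$, put $p=2rt$ and use $\varphi$ as the parameter. By (\ref{circles}), as $r\to\infty$ the coefficients converge uniformly to those of
\begin{equation} \label{hill}
2p'+p^2=q(\varphi),\qquad q=m\mp a .
\end{equation}
This remains true if $h=1+o(r^{-2})$. Equation (\ref{hill}) is the Riccati form of Hill's equation, whose role in this subject is explained in \cite{BO,CW}. The average of $q$ is $M\mp J$.

The next lemma is known \cite{Sch,BFP}; we include the short proof.

\begin{lemma} \label{aver}
Let $\bar q$ be the average of $q$. If (\ref{hill}) has a real periodic solution $p$, then
$$
\bar q=\frac1{2\pi}\oint p^2\,d\varphi\geq\left(\frac1{2\pi}\oint p\ d\varphi\right)^2,
$$
and the multiplier of $p$ is $\exp(-\oint p\,d\varphi)$. If the rotation number $w$ is less than one, then $\bar q\geq-w^2$.
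\end{lemma}

\paragraph{\bf Proof.} The first claim follows by integrating and by linearizing (\ref{hill}). It covers the case $w=0$, because solutions cross $p=\infty$ in one direction only.

If $0<w<1$, the monodromy is elliptic, so there is a complex periodic solution with positive imaginary part. This imaginary part has the form $wf'$, where $f$ is a diffeomorphism of $\R/2\pi\Z$, and the equation forces the real part to be $-f''/f'$. Hence
$$
2\pi\bar q=\oint\big((f''/f')^2-w^2f'^2\big)\,d\varphi .
$$
For each $b$, the function $(f')^{-1/2}\sin\frac12(f(\varphi)-f(b))$ is positive on $(b,b+2\pi)$ and vanishes at the ends. It solves an equation $y''+Qy=0$ in which $Q$ does not depend on $b$, and $4\oint Q=\oint(f'^2-(f''/f')^2)$. Consequently $\int y'^2\geq\int Qy^2$ for all $y$ that vanish at $b$ and $b+2\pi$. Take $y=\sin\frac12(\varphi-b)$ and average over $b$ to get $4\oint Q\leq2\pi$. Therefore
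$$
2\pi\bar q\geq(1-w^2)\oint f'^2\,d\varphi-2\pi\geq-2\pi w^2,
$$
as needed.
\proofend

\begin{theorem} \label{light}
If the equation (\ref{alpha}) of the data with the sign $\pm$ is regular, then every extension, admissible or not, satisfies $M\mp J\geq-w_\pm^2$.
\end{theorem}

\paragraph{\bf Proof.} Apply (\ref{order}) to $\gamma_0$ and $\Gamma_r$. Since $\theta=N-\alpha$, the rotation number of $\Gamma_r$ is at most $w_\pm$, and by continuity so is that of (\ref{hill}). If $w_\pm<1$, Lemma \ref{aver} applies. If the monodromy of $\gamma_0$ is the full turn, then each solution on $\Gamma_r$ makes at most one turn per period, and the same holds for (\ref{hill}). Replacing $q$ by $q+\eps$ makes the rotation number less than one. Apply Lemma \ref{aver} and let $\eps\to0$.
\proofend

\section{Comparison of multipliers} \label{mult}

\begin{theorem} \label{heavy}
Suppose that, for $h=1$, both equations (\ref{alpha}) of the data have periodic solutions $\alpha^0_\pm$ with values in $(0,\pi)$, and let $e^{-\ell_\pm}$ be their multipliers. Then every admissible extension satisfies $M\geq|J|$ and
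$$
\sqrt{M+J}+\sqrt{M-J}\ \geq\ \frac{\ell_++\ell_-}{2\pi}.
$$
\end{theorem}

The proof occupies this section. It has two parts:
\begin{itemize}
\item If the inequality fails, admissibility provides a closed 1-form of norm less than one that separates the boundary from infinity, in the sense of Proposition \ref{key} below.
\item Such a form defines a class of closed curves that cannot approach $\gamma_0$, although the energy condition always lets them move further inwards.
\end{itemize}

Let $\Gamma$ be a large coordinate circle, so that $\kappa>|\chi|$ on it, and let $\Sigma_0$ be the compact annulus between $\gamma_0$ and $\Gamma$. Identify $\Sigma_0$ conformally with a flat cylinder $(\R/\Z)\times[0,Y]$, with $\gamma_0$ at the bottom, and measure angles from a parallel direction field of the cylinder. By a {\it loop} we mean an essential simple closed $C^1$ curve in $\Sigma_0\setminus\gamma_0$. Put $A^0_\pm=N-\alpha^0_\pm$ on $\gamma_0$.

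\begin{lemma} \label{dist}
Let $h>1$. The monodromies of every loop $\delta$ are hyperbolic. They have attracting periodic solutions $A^\delta_\pm$, depending continuously on $h$, such that $A^\delta_\pm\to N$ as $h\to\infty$. On $\Gamma$ one has $0<N-A^\Gamma_\pm<\pi$.

Let $\delta_1$ lie inside $\delta_2$. Let $c$ be a common point, or a straight segment running between them from $\delta_1$ to $\delta_2$. Choose the branches of $N$ at the ends of $c$ to be equal in the first case. In the second case, assume that they differ from the angle of $c$ by less than $\pi/2$. Then
\begin{equation} \label{comp}
P^\pm_c(A^{\delta_1}_\pm)\leq A^{\delta_2}_\pm .
\end{equation}
The same holds with $\gamma_0$ and $A^0_\pm$ in place of $\delta_1$ and $A_\pm^{\delta_1}$.
\end{lemma}

\paragraph{\bf Proof.} If $\beta(T)<0$ along a periodic function $\theta(s)$, then the monodromy moves $\theta(0)$ up; if $\beta(T)>0$, it moves it down. Along $A^0$ one has $\beta(T)=-(h-1)\sin\alpha^0<0$. Along $N$ on $\Gamma$ one has $\beta(T)=\kappa\pm\chi>0$. By (\ref{order}), $P_\delta$ moves some points up and others down. So it is hyperbolic, and the set $\{P_\delta\geq{\rm id}\}$ is a disjoint union of translates of a closed interval $I$, whose right end is attracting.

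Along a smooth periodic function $\theta(s)$ one has $\beta(T)=h\sin(\theta-N)+O(1)$. Take for $\theta$ a smooth approximation of $N$ plus a constant. We see that, as $h\to\infty$, the translates of $I$ converge to those of $[N-\pi,N]$. By continuity in $h$ this singles out one translate $I_\delta$ for all $h>1$, and $A^\delta$ is its right end. On $\Gamma$ the functions $N$ and $N-\pi$ both have $\beta(T)>0$, and no periodic solution meets them. For large $h$ the interval $I_\Gamma$ contains $N-\pi/2$, so it lies between them, and this persists for all $h>1$.

By (\ref{order}), the point $P_c(A^{\delta_1})$ belongs to $I_{\delta_2}+2\pi n$ for an integer $n$. By continuity, $n$ does not depend on $h$. Let $h\to\infty$. If $c$ is a point, $P_c(A^{\delta_1})$ tends to $N$. If $c$ is a segment with angle $\theta_c$, the equation along it is $\theta'=-h\cos(\theta-\theta_c)+O(1)$, and $P_c(A^{\delta_1})$ tends to $\theta_c-\pi/2$. In both cases the limit is in $[N-\pi,N]$, so $n=0$. The same argument applies to $A^0$, which lies in $(N-\pi,N)$.
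\proofend

We now couple the two equations. Consider the space $\Sigma_0\times\R^2$ with fiber coordinates $A_+,A_-$, where the forms $\beta_\pm,\eta_\pm$ are taken at $\theta=A_\pm$. Put
$$
\vartheta=\frac{A_++A_-}2,\quad \psi=\frac{A_+-A_-}2,\quad u=u_\vartheta,\quad e=(iu)^\flat,\quad \eta=\frac{\eta_++\eta_-}2 .
$$
Given a closed 1-form $\lambda$ on $\Sigma_0$ with $|\lambda|<1$, let
$$
\omega=h\,e-\cos\psi\ \lambda .
$$
The vector dual to $\omega$ has a positive component along $iu$. So it has a well defined angle $\Theta=\Theta(x,A_+,A_-)$ in the interval $(\vartheta,\vartheta+\pi)$. Adding $2\pi$ to one of $A_\pm$ adds $\pi$ to $\Theta$, and hence all derivatives of $\Theta$ are bounded.

\begin{lemma} \label{ident}
The derivatives $\partial\Theta/\partial A_\pm$ are bounded below by a positive constant. Modulo $\beta_+$ and $\beta_-$, one has
\begin{equation} \label{struct}
d\cos\psi+\cos\psi\ \eta\equiv h\,e,\qquad d\omega\equiv(\lambda-\eta)\wedge\omega .
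\end{equation}
\end{lemma}

\paragraph{\bf Proof.} Differentiating the components of $\omega$ in the frame $u,iu$ gives
$$
\frac{\partial\Theta}{\partial A_\pm}=\frac{h\,\big(h-\lambda(iu_{A_\mp})\big)}{2|\omega|^2}>0 .
$$
From $u_{A_\pm}=\cos\psi\ u\pm\sin\psi\ iu$ we get $\eta=h\cos\psi\ e-\sin\psi\ k(iu,\cdot)$ and
$$
d\vartheta+\varpi\equiv-h\cos\psi\ u^\flat+\sin\psi\ k(u,\cdot),\qquad d\psi\equiv-h\sin\psi\ e-\cos\psi\ k(iu,\cdot).
$$
The first identity in (\ref{struct}) follows. Further,
$$
de=-(d\vartheta+\varpi)\wedge u^\flat\equiv\sin\psi\ k(u,iu)\,\vol=-\eta\wedge e .
$$
Since $d\lambda=0$, this yields $d\omega\equiv-\eta\wedge he-(he-\cos\psi\,\eta)\wedge\lambda=(\lambda-\eta)\wedge\omega$.
\proofend

For a pair of periodic solutions $\alpha_\pm$ with values in $(0,\pi)$ and $A_\pm=N-\alpha_\pm$, put
\begin{equation} \label{E}
E=\frac{e(T)}{\cos\psi}=\frac{\cos\frac12(\alpha_++\alpha_-)}{\cos\frac12(\alpha_+-\alpha_-)}=\frac{t_++t_-}{1+t_+t_-},
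\end{equation}
where $t_\pm\in(-1,1)$ are as in (\ref{ric}). Thus $|E|<1$. By (\ref{struct}) and (\ref{ell}), $h\oint E\,ds=(\ell_++\ell_-)/2$. Denote by $E_0$ the function obtained from $\alpha^0_\pm$ on $\gamma_0$, and by $E_\Gamma$ the one obtained from $N-A^\Gamma_\pm$ on $\Gamma$.

\begin{proposition} \label{key}
Let $h>1$. There is no smooth closed 1-form $\lambda$ on $\Sigma_0$ such that $|\lambda|<1$, $\ \lambda(T)<hE_0$ on $\gamma_0$, and $\lambda(T)>hE_\Gamma$ on $\Gamma$.
\end{proposition}

\paragraph{\bf Proof.} Suppose that $\lambda$ exists. Call a loop $\delta$ {\it good} if the function
$$
\sigma=N-\Theta(x,A^\delta_+,A^\delta_-)
$$
is positive on it. One has $\omega(T)=-|\omega|\sin(N-\Theta)$, and $|N-\Theta|<\pi$ when both $\alpha_\pm$ lie in $(0,\pi)$. So the assumptions say that $\Gamma$ is good, and that $\Theta(x,A^0_+,A^0_-)>N$ on $\gamma_0$.

From here on, distances, areas and curvatures are those of the flat cylinder. We write $\kappa_0$ for the curvature, which is the derivative of $N$. Lemmas \ref{dist} and \ref{ident} have two consequences.
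\begin{itemize}
\item[(a)] If a loop lies inside another one, then at a common point its $\sigma$ is at least as large.
\item[(b)] Good loops stay at a distance at least $\eps_0>0$ from $\gamma_0$.
\end{itemize}
To see (b), join $\gamma_0$ to the lowest point of $\delta$ by a vertical segment of length $\eps$. At that point $A^\delta_\pm\geq A^0_\pm-O(\eps)$ by (\ref{comp}), so $\sigma<0$ if $\eps$ is small.

There is a constant $C$ such that $|\Theta'|\leq C$ along every unit speed curve on which $A_\pm$ are solutions. Fix $\rho>0$, much smaller than $1$, $\eps_0$ and $1/C$. Let ${\cal G}$ be the class of good loops of class $C^{1,1}$ with $\kappa_0\geq-1/\rho$. It contains $\Gamma$. We shall minimize over ${\cal G}$ the area between the loop and $\gamma_0$, and the following lemma provides compactness.

\begin{lemma} \label{open}
There are positive constants $L_1$ and $\eps_1$ with the following property. Inside every $\delta\in{\cal G}$ there is $\delta'\in{\cal G}$, of length at most $L_1$ and with $|\kappa_0|\leq1/\rho$, which is touched at each of its points by a disc of radius $\eps_1$ lying inside it.
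\end{lemma}

\paragraph{\bf Proof.} Let $\Omega$ be the region between $\gamma_0$ and $\delta$, and let $U$ be the collar of $\gamma_0$ of height $\eps_0/2$. Minimize
$$
{\rm Perimeter}(D)-\A(D)/\rho
$$
over the sets $D$ with $U\subset D\subset\Omega$. Comparison with $U$ bounds the perimeter of a minimizer $D$. Both obstacles have $C^{1,1}$ boundaries, so $D$ is an almost minimizer of the perimeter. In dimension two such a set has an embedded $C^1$ boundary \cite[Chapters 21 and 28]{Ma}, and the first variation shows that its curvature is bounded.

Away from the obstacles, the boundary of $D$ consists of arcs with $\kappa_0=1/\rho$. It does not touch the top of $U$: near a point of contact outward variations would give $\kappa_0\geq1/\rho$, which is impossible for a curve that lies above a straight line and touches it. Inward variations now give $\kappa_0\leq1/\rho$ everywhere. On the set of contact with $\delta$, the two curvatures agree almost everywhere, so $\kappa_0\geq-1/\rho$.

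Let $\delta'$ be the outer boundary of the component of $D$ that contains $U$. This component has no holes, since filling them would decrease the functional. The loop $\delta'$ touches $\delta$, because a circle of radius $\rho$ is not essential. At the common points $\sigma>0$ by (a). Each of the remaining arcs starts at a common point, and along it $\sigma'\geq1/\rho-C>0$. Hence $\delta'$ is good, and by (b) it is far from $U$.

Finally, suppose that the largest disc inside $\delta'$ touching it at some point has a very small radius. Since $|\kappa_0|\leq1/\rho$, this disc also touches a second branch of $\delta'$. The two branches are disjoint and have bounded curvature, so they are almost parallel. Fix a length $b$ much smaller than $\rho$. If the radius is small enough, then over an interval of length $b$ the branches bound a strip of width $O(b^2/\rho)$, which lies on the inner side of both. Removing this strip from $D$ decreases the perimeter by at least $2b-O(b^2/\rho)$ and the area by $O(b^3/\rho)$. This contradicts minimality.
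\proofend

We return to the proposition. Take a minimizing sequence $\delta_n\in{\cal G}$ with the properties of Lemma \ref{open}. The inner normal segments of $\delta_n$ of length less than $\eps_1$ fill an embedded collar.

The functions $N-A^{\delta_n}_\pm$ are uniformly Lipschitz. They are also uniformly bounded: apply (\ref{comp}) to the vertical segments from $\gamma_0$ to the lowest point of $\delta_n$ and from the highest point of $\delta_n$ to $\Gamma$. So, along a subsequence, $\delta_n$ converges in $C^1$ to an immersed closed $C^{1,1}$ curve $\delta$, and $A^{\delta_n}_\pm$ converge to periodic solutions $A_\pm$ along $\delta$. In the limit $\sigma\geq0$ and $\ell_\pm\geq0$.

\medskip
{\it Step 1: $\sigma$ vanishes identically on $\delta$.} Suppose not, and consider a short parameter interval, of length $b$, centered at a maximum of $\sigma$. On this interval $\delta$ is not an arc of curvature $-1/\rho$, for then we would have $\sigma'\leq-1/\rho+C<0$.

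Replace the corresponding piece of $\delta_n$ by the short arc of curvature $-1/\rho$ with the same end points. Since $\kappa_0\geq-1/\rho$, this arc lies on the inner side of $\delta_n$, and for small $b$ it lies in the collar. The two corners are convex; round them off by very small convex arcs. The new loop is good at its common points with $\delta_n$, by (a). It is good on the new piece as well, because $N$ and $\Theta$ change there by $O(b)$, while $\sigma$ starts from at least half of its maximum. So the new loop belongs to ${\cal G}$. The area has decreased by an amount bounded away from zero as $n\to\infty$, a contradiction.

Thus $N=\Theta$ on $\delta$. It follows that $\delta$ is smooth, that $|\kappa_0|\leq C$, and that $\omega(T)=0$.

\medskip
{\it Step 2: there is a positive periodic function $v$ on $\delta$ with}
\begin{equation} \label{speed}
dv(T)+(\eta-\lambda)(T)\,v\geq0 .
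\end{equation}
By (\ref{struct}) and $\omega(T)=0$, the function $\cos\psi$ satisfies (\ref{speed}) with equality. If it has no zeros, take $v=|\cos\psi|$.

Otherwise it vanishes identically. Then $\omega=he$, so $\nu=iu$, and the vectors $u_{A_+}$ and $u_{A_-}$ are $\nu$ and $-\nu$ in some order. Formula (\ref{ell}) gives $|\ell_+-\ell_-|=2hL_\delta$, where $L_\delta$ is the length of $\delta$ in the metric $g$. Since $\ell_\pm\geq0$,
$$
\oint\eta=\frac{\ell_++\ell_-}2\geq hL_\delta>\oint\lambda .
$$
So $(\eta-\lambda)(T)$ has a positive average. Define $v$ by requiring that $dv(T)/v$ be this average minus $(\eta-\lambda)(T)$.

\medskip
{\it Step 3: moving $\delta$ inwards.} Let $X$ be the inner normal field along $\delta$ with $\omega(X)=-v$, and let $\delta^t=\delta+tX$. For a small fixed $t>0$ and large $n$, the curve $\delta^t$ lies in the collar of $\delta_n$ and crosses each of its normal segments once. So $\delta^t$ is a loop. It has $\kappa_0>-1/\rho$, and it bounds less area than the infimum. To finish, we show that it is good.

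Extend $A_\pm$ as solutions along the segments $t\mapsto\delta^t(s)$, and call the result $\bar A_\pm(s,t)$. We obtain a surface in $\Sigma_0\times\R^2$ on which $\beta_\pm$ vanish at $t=0$. By (\ref{struct}) and (\ref{speed}), at $t=0$ one has
$$
\partial_t\,\omega(\partial_s)=\partial_s\,\omega(\partial_t)+d\omega(\partial_t,\partial_s)=-\partial_sv-(\eta-\lambda)(\partial_s)\,v\leq0 .
$$
Therefore, on $\delta^t$,
\begin{equation} \label{flat}
N-\Theta(x,\bar A_+,\bar A_-)\geq-O(t^2).
\end{equation}
On the other hand, $F_\pm\geq h^2-1>0$, and Lemma \ref{curv} gives $\beta_\pm(\partial_s)\geq c_1t$ along $\bar A_\pm$, with $c_1>0$.

Apply (\ref{comp}) to $\delta^t$ and $\delta_n$, and let $n\to\infty$. This shows that the periodic functions $f_\pm=\bar A_\pm-A^{\delta^t}_\pm$ are non-negative. Subtracting the differential equations, we get $\partial_sf_\pm\geq c_1t-c_2f_\pm$, with $c_2$ independent of $t$. At a minimum of $f_\pm$ this gives $f_\pm\geq c_1t/c_2$. By Lemma \ref{ident} and (\ref{flat}), we obtain $\sigma\geq c_3t-O(t^2)$ on $\delta^t$, with $c_3>0$. So $\delta^t\in{\cal G}$ for small $t$, and this contradiction proves the proposition.
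\proofend

\paragraph{\bf Proof of Theorem \ref{heavy}.} Take $\Gamma=\Gamma_r$ and $h=1+r^{-3}$. Let $t_\pm\in(-1,1)$ correspond to the solutions $A^\Gamma_\pm$. Looking at (\ref{ric}) at the extrema of $t_\pm$, we see that $t_\pm=O(1/r)$. So the functions $2rt_\pm$ are bounded together with their derivatives in $\varphi$. Along a sequence $r\to\infty$ they converge to real periodic solutions $p_\pm$ of (\ref{hill}), and $rE_\Gamma\to(p_++p_-)/2$ by (\ref{E}). Lemma \ref{aver} gives $M\mp J\geq0$ and $\oint p_\pm\,d\varphi\leq2\pi\sqrt{M\mp J}$. It remains to show that
$$
\frac12\oint(p_++p_-)\,d\varphi\geq\oint E_0\,ds=\frac{\ell_++\ell_-}2 .
$$

Suppose not. Choose $\eps>0$ and a smooth function $p(\varphi)>(p_++p_-)/2$ such that
$$
\oint p\ d\varphi=\oint(E_0-\eps)\,ds,\qquad c=\max|E_0-\eps|<1 .
$$
A closed curve that winds $n$ times around $\Sigma$ splits at its crossings into simple curves, at least $n$ of them essential. So its length is at least $nL$. It follows that, on the universal cover, the lift of $\gamma_0$ minimizes the length between any two of its points: a shortcut could be completed along the boundary to a closed curve violating this bound.

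Hence a primitive $f_0$ of $(E_0-\eps)\,ds$ on this lift is $c$-Lipschitz for the distance of the cover. Extend it by
$$
f(x)=\inf_y\big(f_0(y)+c\ {\rm dist}(x,y)\big).
$$
The form $df$ descends to $\Sigma$, has norm at most $c$ almost everywhere, and restricts to $(E_0-\eps)\,ds$ on $\gamma_0$.

We adjust this form at infinity. On the end, $df=p\,d\varphi+df_1$ with a single-valued $f_1$, and $|p\,d\varphi|<(1-c)/4$ for $r\geq R_1$, if $R_1$ is large. In that region truncate $f_1$ at the levels $\pm\max_{r=R_1}|f_1|$. Then multiply it by a cut-off function that vanishes near infinity and varies so slowly that the norm of the form stays bounded by a constant less than one.

Next we smooth it. Compose the primitive with a map that collapses a thin collar of $\gamma_0$ along the normals and has Lipschitz constant close to one. This makes it smooth near $\gamma_0$. Then mollify it in the remaining compact region. We obtain a smooth closed form $\lambda$ with $|\lambda|<1$, with $\lambda(T)=E_0-\eps$ on $\gamma_0$, and with $\lambda=p\,d\varphi$ near infinity. For large $r$ in our sequence, $\lambda$ contradicts Proposition \ref{key}.
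\proofend

\begin{remark} \label{weak}
{\rm Admissibility was used only to extend $f_0$. It is enough that the distance between any two points of the lifted boundary be at least $c_0$ times the length of the arc between them, for some $c_0>\max|E_0|$.}
\end{remark}

\section{Proof of the static extension conjecture} \label{static}

\begin{theorem} \label{main}
Let $\kappa>0$ define time-symmetric Bartnik data for which (\ref{bike}) is regular; this holds, in particular, if the data bound a disc with $K\geq-1$. Then the Bartnik mass equals the number $\m$ defined in (\ref{def}). It is attained, in suitable coordinates at infinity, on the static vacuum extension
\begin{equation} \label{ext}
g=dz^2+(\cosh z+\kappa(s)\sinh z)^2\,ds^2,\qquad k=0,\qquad z\geq0 .
\end{equation}
Every time-symmetric admissible extension of mass $\m$ is isometric to this one.
\end{theorem}

\paragraph{\bf Proof.} If $w>0$, add the two inequalities of Theorem \ref{light} to get $M\geq\m$. If $w=0$, choose a periodic solution with $\ell\geq0$. By Lemma \ref{regular}, Theorem \ref{heavy} applies, and
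$$
2\sqrt M\geq\sqrt{M+J}+\sqrt{M-J}\geq\ell/\pi .
$$
So $M\geq\m$ for every admissible extension, time-symmetric or not.

The metric (\ref{ext}) has $K=-1$, and its projection onto $z=0$ does not increase lengths. We have to find a static potential and coordinates in which $M=\m$. On the universal cover, the solutions of the static equation $\nabla^2V=Vg$ are the functions $V=V_0(s)\cosh z+V_1(s)\sinh z$, where
$$
V_0'=V_2,\qquad V_1'=\kappa V_2,\qquad V_2'=V_0-\kappa V_1 .
$$
This system preserves the quadratic form $V_1^2+V_2^2-V_0^2$, and its null directions $(1,\sin\alpha,\cos\alpha)$ move according to (\ref{bike}); cf.\ \cite{BLPT}. Its monodromy fixes a non-zero vector, which gives a periodic solution.

If $w>0$, the monodromy is elliptic or trivial, and we choose the vector timelike. If $w=0$, the null directions orthogonal to the fixed vector are exactly the periodic solutions of (\ref{bike}), and for these $\sin\alpha>0$. In either case our solution is never orthogonal to $(1,-1,0)$. That is, $V_0+V_1$ has no zeros, and we may assume that $V\to+\infty$ as $z\to\infty$.

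The function $c=|\nabla V|^2-V^2$ is constant, and where $V$ is large the static equation gives
$$
g=\frac{dV^2}{V^2+c}+(V^2+c)\,d\varphi^2=\frac{dr^2}{r^2-c}+r^2d\varphi^2,\qquad r^2=V^2+c .
$$
Multiplying $V$ by a constant, we make the period of $\varphi$ equal to $2\pi$. In these coordinates $M=c$. The circles $\Gamma_r$ have length $2\pi r$ and $\kappa^2=1-c/r^2$, so their number (\ref{def}) is $c$. By the equality case of Lemma \ref{mono}, their monodromy is conjugate to that of $\gamma_0$. Hence $c=\m$.

For uniqueness, let $(g,0)$ be an admissible extension of mass $\m$. Suppose that $K>-1$ on a small closed disc $U$ in the interior. We lower the mass by a conformal change in the manner of Lohkamp \cite{Lo}. We need a function $v\geq0$ that vanishes near $\gamma_0$, equals $r^{-2}+r^{-3}$ for large $r$, and satisfies $\Delta v\geq2v$ outside $U$.

For large $r$ one has $(\Delta-2)(r^{-2}+r^{-3})=4r^{-3}+O(r^{-4})>0$. Cut this function off in a compact zone. Take a compact annulus in the interior of $\Sigma$ that contains this zone and $U$ in its interior. On it, take a function $f$ that is positive inside, vanishes on the boundary, and has all its critical points in the interior of $U$. For large $b$, the function $e^{-b/f}$, extended by zero, satisfies $\Delta e^{-b/f}\geq3e^{-b/f}$ outside $U$. Adding a large multiple of it gives $v$.

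The curvature $\tilde K$ of $\tilde g=e^{-2\eps v}g$ satisfies
$$
e^{-2\eps v}(\tilde K+1)=K+\eps\Delta v+e^{-2\eps v}\geq K+1+\eps(\Delta v-2v)\geq0
$$
for small $\eps>0$. So $\tilde g$ is an extension of the same data, and its mass is $\m-6\eps$. This contradicts Theorem \ref{light} if $w>0$, and Theorem \ref{heavy} with Remark \ref{weak} if $w=0$. Thus $K\equiv-1$.

The normal geodesics of $\gamma_0$ now have no focal points. If $\gamma_0$ had a cut locus, its nearest point would give a simple geodesic arc perpendicular to $\gamma_0$ at both ends. This arc would cut off a disc $D$, and the Gauss--Bonnet formula would read $-\A(D)-\int\kappa\,ds+\pi=2\pi$, which is absurd. So normal coordinates cover $\Sigma$, and $g$ is given by (\ref{ext}).
\proofend

\begin{remark}
{\rm If $w=0$, then $\oint\cos\alpha\,ds=\ell$ and $\oint\sin\alpha\,ds=\oint\kappa\,ds$. Hence
$$
4\pi^2\m\leq L^2-\Big(\oint\kappa\,ds\Big)^2,
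$$
with equality only for constant $\kappa$. In particular, the length and the total curvature do not determine the Bartnik mass.}
\end{remark}

\begin{remark}
{\rm A plane oval bounds a flat body of density $\mu=1$. Its Bartnik mass is positive exactly when a unit bicycle ridden around it has hyperbolic monodromy, and then $2\pi\sqrt{\m}$ is the absolute value of the signed length of a closed rear track. By Menzin's conjecture, proved for ovals in \cite{LT}, this is the case whenever the area exceeds $\pi$.}
\end{remark}

\section{Rotating curves} \label{rot}

Consider rotationally symmetric pairs $(g,k)$ in which the circle of length $2\pi r$ has curvature $\kappa(r)>0$:
$$
g=\frac{dr^2}{r^2\kappa^2}+r^2d\varphi^2,\qquad k(T,\nu)=\tau(r),\qquad k(T,T)=k(\nu,\nu)=0 .
$$
Put $M(r)=r^2(1+\tau^2-\kappa^2)$ and $J(r)=2r^2\tau$. One has $K=-\kappa^2-r\kappa\kappa'$ and $|j|=\kappa|2\tau+r\tau'|$, that is,
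\begin{equation} \label{sym}
2r\mu=M'-\tau J',\qquad 2r|j|=\kappa|J'| .
\end{equation}
Constant $M$ and $J$ give the stationary vacuum solutions of \cite{BTZ}, with mass $M$ and angular momentum $J$.

On a circle with $\kappa<1-|\tau|$, the equations (\ref{alpha}) with $h=1$ have constant solutions in $(0,\pi)$, and $(\ell_\pm/2\pi)^2=M(r)\mp J(r)$. So Theorem \ref{heavy} is sharp for every $M>|J|$. On a circle with $\kappa>1+|\tau|$ one has $-w_\pm^2=M(r)\mp J(r)$. So Theorem \ref{light} is sharp too, and it proves the stationary conjecture for such circles when $w_\pm<1$. In general, however, the conjecture fails.

\begin{theorem} \label{counter}
Consider the data given by a circle of length $2\pi r_0$ and constants $\kappa_*,\tau_*$, with $\chi=0$ and
$$
0<\kappa_*<\tau_*,\qquad \kappa_*+\tau_*<1 .
$$
These data bound a disc satisfying the dominant energy condition. Every vacuum extension has mass at least $M_*=r_0^2(1+\tau_*^2-\kappa_*^2)$, which is the mass of the stationary one. But the Bartnik mass is strictly less than $M_*$.
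\end{theorem}

\paragraph{\bf Proof.} In a vacuum extension, the monodromies of all $\Gamma_r$ are conjugate to those of $\gamma_0$, by Lemma \ref{mono}. So the equations (\ref{hill}) have rotation number zero and the same multipliers as the data. Lemma \ref{aver} gives $M\mp J\geq(\ell_\pm/2\pi)^2$, and adding these inequalities yields $M\geq M_*$.

Now let $J(r)$ start from $2r_0^2\tau_*$, decrease slightly in a thin layer just beyond $r_0$, and be constant afterwards. Define $M(r)$ by
$$
M(r_0)=M_*,\qquad M'=\tfrac12(\tau_*-\kappa_*)\,J' .
$$
If the layer and the decrease are small enough, then in the layer $\kappa>0$, $0<\tau<1$ and $\tau-\kappa>\frac12(\tau_*-\kappa_*)$. By (\ref{sym}), the energy condition holds. Beyond the layer $(r^2\kappa^2)'=2r(1-\tau^2)>0$, so $\kappa$ stays positive. We obtain an extension, which is admissible because $r\geq r_0$ on it. Its mass is the final value of $M(r)$, and this is less than $M_*$.

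To fill in the data, start with the hyperbolic disc, for which $\tau=0$ and $\kappa=\kappa_H(r)=\sqrt{1+r^{-2}}$. The number $c=(\kappa_H(r_0)-\kappa_*)/\tau_*$ is greater than one. In a thin layer just inside $r_0$, let $\tau$ increase from $0$ to $\tau_*$, and put $\kappa=\kappa_H-c\tau$. Then $\mu-|j|=r\kappa(c-1)\tau'+O(\tau)$. This is non-negative if $\tau'/\tau$ is large enough wherever $\tau>0$, which is easily arranged.
\proofend

\begin{remark}
{\rm The inequality $\kappa_*<\tau_*$ says that the circle lies in the ergoregion of its stationary extension. The added layer is counter-rotating matter of negative Killing energy, as in the Penrose process. The extension we built is foliated by circles with $\kappa>|\chi|$, so by the maximum principle it contains no apparent horizons. The counterexample therefore also applies to the Bartnik mass defined by the absence of horizons.}
\end{remark}

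This leaves a natural question: does the stationary extension minimize the mass for every rotating curve that avoids its ergoregion?

\begin{thebibliography}{99}

\bibitem{AT} A. Ach\'ucarro, P. Townsend. A Chern--Simons action for three-dimensional anti-de Sitter supergravity theories. Phys. Lett. B {\bf 180} (1986), 89--92.

\bibitem{AJ} M. Anderson, J. Jauregui. Embeddings, immersions and the Bartnik quasi-local mass conjectures. Ann. Henri Poincar\'e {\bf 20} (2019), 1651--1698.

\bibitem{BFP} J. Balog, L. Feh\'er, L. Palla. Coadjoint orbits of the Virasoro algebra and the global Liouville equation. Internat. J. Modern Phys. A {\bf 13} (1998), 315--362.

\bibitem{BTZ} M. Ba\~nados, C. Teitelboim, J. Zanelli. Black hole in three-dimensional spacetime. Phys. Rev. Lett. {\bf 69} (1992), 1849--1851.

\bibitem{BO} G. Barnich, B. Oblak. Holographic positive energy theorems in three-dimensional gravity. arXiv:1403.3835.

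\bibitem{B1} R. Bartnik. New definition of quasilocal mass. Phys. Rev. Lett. {\bf 62} (1989), 2346--2348.

\bibitem{B2} R. Bartnik. Mass and 3-metrics of non-negative scalar curvature. Proc. ICM (Beijing, 2002), vol. II, 231--240.

\bibitem{BLPT} G. Bor, M. Levi, R. Perline, S. Tabachnikov. Tire tracks and integrable curve evolution. Int. Math. Res. Not. (2020), 2698--2768.

\bibitem{Br} H. Bray. Proof of the Riemannian Penrose inequality using the positive mass theorem. J. Differential Geom. {\bf 59} (2001), 177--267.

\bibitem{CCQW} P. Chru\'sciel, W. Cong, T. Qu\'eau, R. Wutte. Cauchy problems for Einstein equations in three-dimensional spacetimes. arXiv:2411.07423.

\bibitem{CW} P. Chru\'sciel, R. Wutte. Gluing-at-infinity of two-dimensional asymptotically locally hyperbolic manifolds. arXiv:2401.04048.

\bibitem{Co} J. Corvino. Scalar curvature deformation and a gluing construction for the Einstein constraint equations. Comm. Math. Phys. {\bf 214} (2000), 137--189.

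\bibitem{ET} Y. Eliashberg, W. Thurston. Confoliations. Amer. Math. Soc., 1998.

\bibitem{Fo} R. Foote. Geometry of the Prytz planimeter. Rep. Math. Phys. {\bf 42} (1998), 249--271.

\bibitem{HWX} X. He, X. Wu, N. Xie. The total geodesic curvature and the $(2+1)$-dimensional hyperbolic mass. arXiv:2602.11900.

\bibitem{HL} L.-H. Huang, D. Lee. Bartnik mass minimizing initial data sets and improvability of the dominant energy scalar. J. Differential Geom. {\bf 126} (2024), 741--800.

\bibitem{LT} M. Levi, S. Tabachnikov. On bicycle tire tracks geometry, hatchet planimeter, Menzin's conjecture and oscillation of unicycle tracks. Experiment. Math. {\bf 18} (2009), 173--186.

\bibitem{Lo} J. Lohkamp. Scalar curvature and hammocks. Math. Ann. {\bf 313} (1999), 385--407.

\bibitem{Ma} F. Maggi. Sets of finite perimeter and geometric variational problems. Cambridge Univ. Press, 2012.

\bibitem{MS} C. Mantoulidis, R. Schoen. On the Bartnik mass of apparent horizons. Classical Quantum Gravity {\bf 32} (2015), 205002.

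\bibitem{MeS} P. Menotti, D. Seminara. Energy theorem for $2+1$ dimensional gravity. arXiv:gr-qc/9406016.

\bibitem{Sch} R. Schwartz. A projectively natural flow for circle diffeomorphisms. Invent. Math. {\bf 110} (1992), 627--647.

\bibitem{Wi} E. Witten. $2+1$ dimensional gravity as an exactly soluble system. Nuclear Phys. B {\bf 311} (1988), 46--78.

\end{thebibliography}

\end{document}
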